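\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}_q}
\newcommand{\Dq}{\mathcal{D}_q}

\begin{document}

\title[The Cauchy problem for the $q$-Toda equations]{The Cauchy Problem for the $q$-Toda/Volterra Equations with Arbitrary Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $q$-Toda and $q$-Volterra equations of Chan and Liu with an arbitrary Jacobi matrix as initial datum. If the initial coefficients are $o(q^{-2n})$, there is at most one $q$-Toda solution, and it is given by entire tau functions. At the rate $O(q^{-2n})$ both uniqueness and existence can fail. We classify all essentially self-adjoint $q$-Toda solutions and all $q$-Volterra solutions, and give a necessary and sufficient condition for uniqueness among bounded solutions.
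\end{abstract}

\maketitle

\section{Introduction}

The semi-infinite Toda lattice is solved by deforming a measure. The orthonormal polynomials of a measure $\mu$ on $\R$ obey a recurrence
\[
xp_n=a_{n+1}p_{n+1}+b_np_n+a_np_{n-1},\qquad a_0=0,
\]
and when $\mu$ is replaced by $e^{-tx}\mu$ the coefficients move according to
\begin{equation}\label{toda}
\dot a_n=\tfrac12a_n(b_{n-1}-b_n),\qquad \dot b_n=a_n^2-a_{n+1}^2 .
\end{equation}
Ifantis and Vlachou \cite{IV} used this to solve \eqref{toda} for unbounded data. On the doubly infinite lattice, Kotani, Xu and Zhang \cite{KXZ} constructed the flow on a class containing all data of growth $o(|n|)$. Zhang \cite{Z} showed that this class, defined by exponential moments, consists exactly of the data with a solution for all real times, and that this solution is unique.

Now fix $0<q<1$. Chan and Liu \cite{CL} replaced $e^{-tx}$ by $(qtx;q)_\infty$ and took for $\mu$ the Jackson measure $x^\alpha d_qx$ on $[0,1]$. Write $\bar f(t)=f(qt)$ and $\Dq f=(f-\bar f)/((1-q)t)$. Their main result is that the recurrence coefficients of this weight satisfy the \emph{$q$-Toda equations}
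\begin{equation}\label{qtoda}
\begin{gathered}
\Dq a_n=\frac{\xi_{n-1}-\xi_n}{c_n}\,a_n\quad(n\ge1),\qquad
\Dq b_n=\frac{q}{1-q}\left(\frac{a_n^2}{c_n^2}-\frac{a_{n+1}^2}{c_{n+1}^2}\right),\\
c_n^2+\frac{(qt\,a_n)^2}{c_n^2}=1-qt\,\bar b_n,\qquad c_n=1-(1-q)t\,\xi_n>0 .
\end{gathered}
\end{equation}
They obtained a system of Volterra type for the corresponding $q$-Hermite weight, and they asked for a Lax equation and for simpler formulas.

A Lax equation comes from known theory. One step of \eqref{qtoda} is a Christoffel transformation, and so it is a Cholesky step \cite{KG}, or a step of the discrete-time Toda chain \cite{PGR,SZ}. Area, Branquinho, Foulqui\'e Moreno and Godoy \cite{ABFG} also proved Lax-type theorems for their own $q$-Toda and $q$-Volterra equations. A description of one step does not settle the Cauchy problem, because infinitely many steps lie between $t=0$ and any other time.

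In this paper we treat that problem for an arbitrary initial Jacobi matrix. The results are the following.
\begin{enumerate}
\item If the initial coefficients are $o(q^{-2n})$, there is at most one solution, with no assumption on its growth, and it is a ratio of explicit entire functions. For semibounded data we find the exact moment condition for existence (Theorem \ref{thm:main}).
\item For any data, every essentially self-adjoint solution comes from a unique measure. This measure may have atoms at the zeros of the $q$-exponential (Theorem \ref{thm:class}).
\item These atoms can destroy uniqueness. Among the solutions that come from measures, we determine exactly when they do (Theorem \ref{thm:crit}).
\item The rate $q^{-2n}$ is sharp. The Stieltjes--Wigert matrix has infinitely many solutions forward in time and none backward (Theorem \ref{thm:sharp}).
\item For the $q$-Volterra equations, the classification and the uniqueness criterion cover all solutions, and the sharp rate is $q^{-n}$ (Theorem \ref{thm:volt}).
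\end{enumerate}

Two classical ideas enter the proofs. The first is Bernstein's use of Taylor remainders of fixed sign \cite{W}, which also appears in \cite{Z}. The second is de Branges' use of extremal annihilating measures \cite{dB}, developed for discrete sets in \cite{BS}. The moment problem on a geometric lattice was studied by Ostrovska and Turan \cite{OT1,OT2}. They found the critical moment growth $q^{-k^2/2}$ and gave sufficient conditions for determinacy and for indeterminacy. Our criterion gives a necessary and sufficient one (Remark \ref{rem:OT}).

Section 2 reviews Jacobi matrices and turns the Cauchy problem into a linear one. Section 3 contains the theorems, and Section 4 a summary. The estimates from $q$-analysis are in the Appendix.

\section{The Lax Form of the $q$-Toda Equations}

\subsection{Review of Jacobi matrices and their moment functionals}

A \emph{Jacobi matrix} $J$ is a real symmetric tridiagonal matrix with diagonal $b_0,b_1,\dots$ and off-diagonal $a_1,a_2,\ldots>0$. It need not be bounded. It acts on finitely supported vectors, and matrix inequalities refer to such vectors. For a real polynomial $p$ put $\cL_J(p)=p(J)_{00}$. A functional $\cL$ is \emph{positive definite} if $\cL(p^2)>0$ for $p\neq0$, or equivalently if all its Hankel determinants are positive. We use three standard facts \cite{S}.
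\begin{itemize}
\item[(F1)] The map $J\mapsto\cL_J$ is a bijection onto the positive definite functionals with $\cL(1)=1$. Entrywise convergence to a Jacobi matrix is equivalent to convergence of all moments.
\item[(F2)] Each $\cL_J$ is represented by a probability measure, necessarily of infinite support. The measure is unique if and only if $J$ is essentially self-adjoint. There is one of bounded support if and only if $J$ is bounded.
\item[(F3)] If $g$ has degree one and $\cL_J(gp^2)\ge0$ for all $p$, that is, $g(J)\ge0$, then some representing measure is concentrated on $\{g\ge0\}$.
\end{itemize}
We write $J[\Lambda]$ or $J[\rho]$ for the Jacobi matrix of a positive definite functional $\Lambda$ or a measure $\rho$, after normalization.

\subsection{On the factorization behind one step of the equations}

The next lemma identifies \eqref{qtoda} with the factorization of \cite{KG,SZ}. We include a proof because we need it for functionals and without boundedness.

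\begin{lemma}\label{lem:step}
Let $J,\bar J$ be Jacobi matrices and $s=qt\ne0$. The following are equivalent.
\begin{enumerate}
\item[(i)] The equations \eqref{qtoda} hold for some numbers $c_n>0$.
\item[(ii)] $I-s\bar J=CC^T$ and $I-sJ=C^TC$ for a lower bidiagonal $C$ with positive diagonal.
\item[(iii)] For some $\gamma>0$ we have $\cL_{\bar J}((1-sx)p)=\gamma\,\cL_J(p)$ for all $p$.
\end{enumerate}
In that case the matrix $B=(I-C)/((1-q)t)$ gives the Lax equation $\Dq J=BJ-\bar JB$.
\end{lemma}

\begin{proof}
With $d_n=-sa_n/c_n$, the equations \eqref{qtoda} read
\[
\bar a_nc_n=a_nc_{n-1},\qquad s(b_n-\bar b_n)=d_n^2-d_{n+1}^2,\qquad c_n^2+d_n^2=1-s\bar b_n .
\]
Together with the definition of $d_n$, they are equivalent to
\[
1-s\bar b_n=c_n^2+d_n^2,\quad -s\bar a_n=c_{n-1}d_n,\quad
1-sb_n=c_n^2+d_{n+1}^2,\quad -sa_n=c_nd_n .
\]
This is (ii) with $C_{nn}=c_n$ and $C_{n,n-1}=d_n$.

From (ii) we get $\bar JC=CJ$, which is the Lax equation. Its transpose gives $(I-s\bar J)p(\bar J)=Cp(J)C^T$, whose $(0,0)$ entry is (iii) with $\gamma=c_0^2$.

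Assume (iii). Taking squares for $p$ shows that the finite sections of $I-s\bar J$ are positive definite. Hence there is a Cholesky factorization $I-s\bar J=CC^T$. The matrix $J'=(I-C^TC)/s$ has off-diagonal entries $\bar a_nc_n/c_{n-1}>0$, so it is a Jacobi matrix. By the previous paragraph $\cL_{J'}$ is proportional to $\cL_J$, and so $J'=J$.
\end{proof}

\begin{remark}
The third equation in \eqref{qtoda} is quadratic in $c_n^2$, with roots $c_n^2$ and $d_n^2$. In \cite{CL} it is solved with the larger root. We do not fix a root, since that choice can fail even for the weight of \cite{CL}. Indeed, at $t=1/q$ the measure of $\bar J$ has an atom at $1$, so $u_n=\bar p_n(1)$ is square summable. From $CC^Tu=0$ we get $C^Tu=0$, and so $|d_{n+1}u_{n+1}|=c_n|u_n|$. If $c_n\ge|d_n|$ for all $n$, then $|d_nu_n|\ge c_0|u_0|$ for $n\ge1$. This is impossible because $d_n^2\le1-\bar b_n\le1$. By continuity, some $c_n^2$ is the smaller root for all $t$ slightly below $1/q$.
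\end{remark}

\subsection{On the linearization of the Cauchy problem}

The equations only couple times in one geometric progression, so we work on one progression.

\begin{definition}
Let $J^0$ be a Jacobi matrix and $\kappa\ne0$. A \emph{solution up to time $\kappa$} is a sequence of Jacobi matrices $J(q^j\kappa)$, $j\ge0$, that satisfies \eqref{qtoda} at each $t=q^j\kappa$ and tends to $J^0$ entrywise as $j\to\infty$. It is \emph{bounded}, or \emph{essentially self-adjoint}, if each $J(q^j\kappa)$ is. No uniformity in $j$ is required.
\end{definition}

The substitution $x\mapsto q\kappa x$, $t\mapsto t/(q\kappa)$ preserves Lemma \ref{lem:step}(iii). \emph{In proofs we therefore assume $q\kappa=1$, unless stated otherwise.} The deformation factor at time $q^j\kappa$ is then
\[
E_j(x)=(q^jx;q)_\infty,\qquad E_j=(1-q^jx)E_{j+1}.
\]

\begin{lemma}\label{lem:lin}
For $q\kappa=1$, the formula $J(q^j\kappa)=J[\Lambda_j]$ is a bijection between solutions and sequences $(\Lambda_j)_{j\ge0}$ of positive definite functionals such that, for all $p$,
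\begin{equation}\label{lin}
\Lambda_j(p)=\Lambda_{j+1}\big((1-q^jx)p\big),\qquad \lim_{j\to\infty}\Lambda_j(p)=\cL_{J^0}(p).
\end{equation}
\end{lemma}

\begin{proof}
Such a sequence gives a solution by Lemma \ref{lem:step} and (F1). Conversely, for a solution the constant in Lemma \ref{lem:step}(iii) is $\gamma_j=1-q^jb_0(q^{j+1}\kappa)>0$. Since $b_0(q^j\kappa)$ is bounded, the products $\Gamma_j=\prod_{i\ge j}\gamma_i$ converge, are positive and tend to $1$. Then $\Lambda_j=\Gamma_j\cL_{J(q^j\kappa)}$ satisfies \eqref{lin}, and \eqref{lin} forces this choice of the constants.
\end{proof}

\section{Existence, Uniqueness and Classification for the $q$-Toda/Volterra Equations}

\subsection{Existence and uniqueness for exponentially growing initial data}

Let $m_k=\cL_{J^0}(x^k)$. We say that $J^0\in\cQ$ if
\[
m_{2k}^{1/(2k)}=o(q^{-k}).
\]
A finite signed measure $\sigma$ is called \emph{thin} if $\int(-R|x|;q)_\infty\,d|\sigma|<\infty$ for every $R>0$. By the Appendix, $J^0\in\cQ$ if and only if one, and then every, representing measure $\mu$ is thin. In that case
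\begin{equation}\label{mk}
m_k(t):=\sum_{l\ge0}\frac{(-t)^lq^{l(l+1)/2}}{(q;q)_l}\,m_{k+l}=\int x^k(qtx;q)_\infty\,d\mu
\end{equation}
is entire in $t$. Let $\tau_n(t)=\det\big(m_{i+k}(t)\big)_{i,k=0}^{n-1}$. Let $\tilde\tau_n(t)$ be the same determinant with the indices in its last column raised by one, and put $\tau_0=1$, $\tilde\tau_0=0$.

\begin{theorem}\label{thm:main}
Let $J^0$ be a Jacobi matrix and $\kappa\neq0$.
\begin{enumerate}
\item[(a)] If the entries of $J^0$ satisfy $a_n+|b_n|=o(q^{-2n})$, then $J^0\in\cQ$.
\item[(b)] If $J^0\in\cQ$, there is at most one solution up to time $\kappa$. It exists if and only if $\tau_n(q^j\kappa)>0$ for all $n,j\ge0$, and then
\begin{equation}\label{tau}
a_n^2=\frac{\tau_{n+1}\tau_{n-1}}{\tau_n^2},\qquad b_n=\frac{\tilde\tau_{n+1}}{\tau_{n+1}}-\frac{\tilde\tau_n}{\tau_n}.
\end{equation}
\item[(c)] If $q\kappa J^0\le I$, a solution up to time $\kappa$ exists if and only if $J^0\in\cQ$.
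\item[(d)] If there are solutions up to both times $\kappa$ and $-\kappa$, then $J^0\in\cQ$, and so both are unique.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $e=(1,0,0,\dots)^T$ and $r_i=3\max_{n\le i+1}(a_n+|b_n|)=o(q^{-2i})$. The vector $(J^0)^ie$ is supported in $\{0,\dots,i\}$, so $\|(J^0)^{i+1}e\|\le r_i\|(J^0)^ie\|$. Hence
\[
m_{2k}^{1/(2k)}=\|(J^0)^ke\|^{1/k}\le q^{1-k}\Big(\prod_{i<k}q^{2i}r_i\Big)^{1/k}=o(q^{-k}).
\]

For the other parts we derive an inequality valid for every solution. Put $M_k(j)=\Lambda_j((-x)^k)$. By \eqref{lin},
\begin{equation}\label{rec}
M_k(j)=M_k(j+1)+q^jM_{k+1}(j+1),\qquad M_k(\infty)=(-1)^km_k .
\end{equation}
For a bounded sequence $u$ let $(Tu)(j)=\sum_{i\ge j}q^iu(i+1)$. Summing \eqref{rec} gives $M_k=(-1)^km_k+TM_{k+1}$. By induction, $(T^l1)(j)=\theta_lq^{jl}$ with $\theta_l=q^{l(l-1)/2}/(q;q)_l$. After $L$ iterations the remainder is $T^LM_{k+L}$, which is nonnegative if $k+L$ is even. Thus
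\begin{equation}\label{taylor}
M_k(j)\ \ge\ \sum_{l<L}\theta_l\,q^{jl}(-1)^{k+l}m_{k+l}\qquad(k+L\text{ even}).
\end{equation}

(b) By \eqref{mk}, the numbers $M_k^*(j)=(-1)^km_k(q^j\kappa)=\int(-x)^kE_j\,d\mu$ also satisfy \eqref{rec}. Let $\Delta_k=M_k-M_k^*$. Then $\Delta_k=T\Delta_{k+1}$, and letting $L\to\infty$ in \eqref{taylor} gives $\Delta_k\ge0$ for every $k$. We claim that
\[
\Delta_k(j+1)\le q^L\Delta_k(j)\qquad\text{for all }j,k,L\ge0 .
\]
For $L=0$ this follows from $\Delta_k(j)-\Delta_k(j+1)=q^j\Delta_{k+1}(j+1)\ge0$. If it holds for $L$, then
\[
\Delta_k(j+1)=\sum_{i\ge j}q^{i+1}\Delta_{k+1}(i+2)\le q^{L+1}\sum_{i\ge j}q^i\Delta_{k+1}(i+1)=q^{L+1}\Delta_k(j).
\]
This proves the claim. It gives $\Delta_k(j)=0$ for $j\ge1$, and then for $j=0$ by the recursion. So the moments of $\Lambda_j$ must be $m_k(q^j\kappa)$. The functionals with these moments satisfy \eqref{lin}, and they are positive definite exactly when all $\tau_n(q^j\kappa)>0$. Finally, \eqref{tau} is the usual expression of recurrence coefficients by Hankel determinants.

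(c), (d) We first note that $J^0\in\cQ$ as soon as
\begin{equation}\label{evensum}
\sum_{l\text{ even}}\theta_l\,m_{k+l}<\infty\qquad\text{for every even }k .
\end{equation}
Indeed, \eqref{evensum} gives $m_n=O(q^{-(n-k)(n-k-1)/2})$ for even $n$. Hence $\limsup q^{n/2}m_n^{1/n}\le q^{k+1/2}$ along even $n$, and $k$ is arbitrary.

In case (c), $J^0$ has a representing measure $\mu$ on $(-\infty,1]$ by (F3). If $J^0\in\cQ$, each $E_j\mu$ is a positive measure with finite moments and infinite support, so (b) gives a solution. Conversely, let a solution exist, and use \eqref{taylor} with $j=0$ and $k,L$ even. The odd moments are at most $1$, so each term with odd $l$ is at least $-\theta_l$. Since $\sum\theta_l<\infty$, \eqref{evensum} follows.

In case (d), reflect the solution up to time $-\kappa$. This gives a solution up to time $\kappa$ with initial moments $(-1)^km_k$. Add the inequalities \eqref{taylor} for the two solutions, with $j=0$ and $k,L$ even. The odd terms cancel, and \eqref{evensum} follows.
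\end{proof}

For the weight of \cite{CL} we have $0\le J^0\le I$ and $m_k=(1-q^{\alpha+1})/(1-q^{\alpha+k+1})$. For every nonzero $\kappa\le1/q$, its recurrence coefficients are therefore the only solution with their initial values, and \eqref{mk}, \eqref{tau} give them explicitly.

\subsection{Classification of the solutions by measures}

We now allow any growth. The zeros of $(q\kappa x;q)_\infty$ are $x_j=q^{-j-1}/\kappa$, $j\ge0$. Let $H=\{x\in\R:q\kappa x<1\}$.

\begin{definition}
A representing measure $\mu$ of $J^0$ is \emph{admissible} if it is concentrated on $H\cup\{x_0,x_1,\dots\}$, and its restriction $\mu|_H$ is thin and has infinite support.
\end{definition}

\begin{theorem}\label{thm:class}
Let $J^0$ be a Jacobi matrix and $\kappa\ne0$.
\begin{enumerate}
\item[(a)] Every admissible $\mu$ generates a solution $J(t)=J[(qtx;q)_\infty\,\mu]$, $t=q^j\kappa$. This solution is bounded if and only if $\mu|_H$ has bounded support.
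\item[(b)] Every essentially self-adjoint solution is generated by exactly one admissible measure.
\item[(c)] Two admissible measures generate the same solution if and only if their difference is thin.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $H=(-\infty,1)$ and $x_j=q^{-j}$. The function $E_j$ is positive on $(-\infty,x_j)$ and vanishes at $x_i$ for $i\ge j$. On $H\cup\{x_0,x_1,\dots\}$ we have $0\le E_j\le1+E_0$ and $E_j\to1$. Also $E_0(x)=(-|x|;q)_\infty$ for $x\le0$.

(a) The measures $E_j\mu$ are positive, with finite moments and infinite support. Their functionals satisfy \eqref{lin} by dominated convergence. Outside $H$ each of them has only finitely many atoms, so the last assertion follows from (F2).

(b) Let $\rho_j$ be the unique measure representing $\Lambda_j$. By \eqref{lin} and (F3), $\rho_{j+1}$ is concentrated on $(-\infty,x_j]$. So $(1-q^jx)\rho_{j+1}$ is a positive measure representing $\Lambda_j$, and it equals $\rho_j$. Hence $\rho_j$ is concentrated on $(-\infty,x_j)$, and on this half-line $\rho_j/E_j=\rho_{j+1}/E_{j+1}$. These measures are therefore the restrictions of one positive measure $\mu$ on $\R$.

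This measure has no mass in $(x_j,x_{j+1})$, because $\rho_{j+1}$ has none. Consequently $\rho_j=E_j\mu$ on all of $\R$. Fatou's lemma gives $\int x^{2k}d\mu\le m_{2k}$, and dominated convergence then shows that $\mu$ represents $J^0$. Since $\rho_0=E_0\mu$ has finite moments and infinite support, $\mu|_H$ is thin and has infinite support. If an admissible $\mu'$ generates the same solution, then $E_j\mu'$ represents $\Lambda_j$ by Lemma \ref{lem:lin}. Thus $E_j\mu'=\rho_j$ for all $j$, and $\mu'=\mu$.

(c) Let $\sigma$ be the difference of two admissible measures. All its moments vanish. If $\sigma$ is thin, termwise integration of the power series of $x^kE_j$ gives $\int x^kE_j\,d\sigma=0$, so the solutions agree.

For the converse, put $\sigma_i=\sigma(\{x_i\})$ for $i\ge0$ and $\sigma_i=0$ for $i<0$. Fix an integer $N\ge0$ and define
\[
\nu_j=\int\ell_j(q^{-N}x)\,d\sigma(x),\qquad j\ge0,
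\]
where $\ell_j$ is the Lagrange function of the Appendix. Since $\sigma|_H$ is thin, \eqref{lagr} and Fubini's theorem give
\begin{equation}\label{nu}
\nu_j=\sigma_{j-N}+O\big(q^{j(j+1)/2}\big),\qquad \sum_{j\ge0}\nu_jq^{-jk}=0\quad(k\ge0).
\end{equation}
The series converge absolutely, and \eqref{nu} holds for any two admissible measures. For $j\ge N$, the function $\ell_j(q^{-N}x)$ is a polynomial times $E_{j+1-N}$. So if the solutions agree, then $\nu_j=0$ for $j\ge N$ by Lemma \ref{lem:lin}. Thus $\sigma_i=O(q^{i^2/2+Ni})$ for every $N$, and $\sigma$ is thin by \eqref{thinlat}.
\end{proof}

An atom of $\mu$ at $x_j$ belongs to the deformed measure at the times $q^i\kappa$ with $i>j$, and it is removed at time $q^j\kappa$. In particular, an unbounded matrix $J^0$ can become bounded instantly.

\subsection{A necessary and sufficient condition for uniqueness}

Consider the following condition on an admissible measure $\mu$.
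\begin{itemize}
\item[(N)] There are $\varepsilon>0$ and integers $1\le n_1<n_2<\cdots$ with $n_{i+1}\ge n_i+2$ such that
\[
\mu(\{x_{n_i}\})\ \ge\ \varepsilon^{n_i}\,q^{\,2\sum_{l<i}(n_i-n_l)}\qquad\text{for all }i\ge1 .
\]
\end{itemize}

\begin{theorem}\label{thm:crit}
Let $\mu$ be admissible.
\begin{enumerate}
\item[(a)] If \textup{(N)} holds, then for every $d$ there is a $d$-parameter family of admissible measures that generate distinct solutions. On $H$ these measures have the same support as $\mu$.
\item[(b)] If \textup{(N)} fails, all admissible measures generate the same solution.
\end{enumerate}
In particular, a bounded solution is the only bounded solution with its initial datum if and only if its measure fails \textup{(N)}. It is then also the only essentially self-adjoint one.
\end{theorem}

For $S\subset\N=\{0,1,2,\dots\}$ put
\[
\Pi_S(x)=\prod_{i\in S}(1-q^ix),\qquad \phi_S(j)=\sum_{i\in S,\ i<j}(j-i),\qquad K=(q;q)_\infty^{-2}.
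\]
Part (b) rests on the following lemma, a finite-dimensional form of de Branges' argument.

\begin{lemma}\label{lem:ext}
Let $\nu_j$, $j\ge0$, be real numbers such that $\sum_j\nu_jq^{-jk}$ converges absolutely to $0$ for each $k\ge0$. Suppose $\nu_m\ne0$. Then there are an infinite set $S\ni m$ and $c>0$ such that the signs of $\nu_j$ alternate along $S$ and
\begin{equation}\label{ext}
|\nu_j|\ge(1-q)\,c\,q^{\phi_S(j)}\quad(j\in S),\qquad |\nu_m|\le Kc\,q^{\phi_S(m)-m}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $D\ge1$. Consider weights $h_j\ge0$ on $\{j:\nu_j\ne0\}$ with
\[
h_m=1,\qquad \sum_jh_j\nu_jq^{-jk}=0\quad(0\le k<D),\qquad \sum_jh_jq^j\le\frac1{1-q}.
\]
The choice $h\equiv1$ qualifies. Richter's theorem \cite[Theorem 1.24]{S} says that the integrals of finitely many integrable functions against a positive measure are reproduced by a finitely supported positive measure. So some finitely supported $h$ qualifies. On its support, minimize $\sum h_jq^j$ subject to $h\ge0$ and the $D+1$ equalities. The minimum is attained at a vertex, which has at most $D+1$ nonzero coordinates.

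Let $S_D$ be the support of this vertex. By the Vandermonde determinant, $S_D$ has exactly $D+1$ elements, and $h_j\nu_j=\beta_D/\Pi_{S_D}'(q^{-j})$ on $S_D$ for some $\beta_D\ne0$. Now use \eqref{deriv}, $h_j\le q^{-j}/(1-q)$ and $h_m=1$. They show that the signs alternate along $S_D$, and that \eqref{ext} holds for $S=S_D$, $c=|\beta_D|$.

Since $0\le\phi_{S_D}(m)\le m(m+1)/2$, the two inequalities at $j=m$ bound $|\beta_D|$ away from $0$ and $\infty$. The $r$-th element $j$ of $S_D$ has $\phi_{S_D}(j)\le rj$, so $|\nu_j|q^{-rj}\ge(1-q)|\beta_D|$. As $\nu_jq^{-rj}\to0$, this element is bounded independently of $D$. Choose a subsequence along which $|\beta_D|\to c>0$ and, for each $r$, the $r$-th element is eventually constant. The limit set $S$ is infinite and contains $m$. Since $\phi_S(j)$ only involves elements below $j$, the assertions pass to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
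(a) Let $S=\{n_1,n_1+1,n_2,n_2+1,\dots\}$. Take $r\ge1$ with $q^{r-2}\le\varepsilon$. Since $\mu|_H$ has infinite support, there are disjoint compact intervals $I_1,\dots,I_r\subset H$ of positive measure. For $y\in I_1\times\dots\times I_r$ define
\[
F_y(x)=\Pi_S(x)\prod_{l=1}^r(x-y_l),\qquad \omega_y=\sum_{F_y(z)=0}\frac{\delta_z}{F_y'(z)} .
\]
All moments of $\omega_y$ vanish. Indeed, replace $S$ by a long finite initial segment. The $k$-th moment is then the sum of the residues of $x^k/F_y$, which is $0$. The bound \eqref{deriv} and $\phi_S(j)/j\to\infty$ justify passing to the limit.

Let $\sigma^{(r)}$ be the integral of $\omega_y$ over $I_1\times\dots\times I_r$ against $\mu^{\otimes r}$. The bounds are uniform in $y$, so its moments vanish too. On $H$ it has a bounded density with respect to $\mu$, because the intervals are at positive distance from each other and from the zeros of $\Pi_S$. Its remaining mass is at the points $x_j$, $j\in S$, where
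\begin{equation}\label{sig}
\sigma^{(r)}_j=\frac1{\Pi_S'(x_j)}\prod_{l=1}^r\int_{I_l}\frac{d\mu(y)}{x_j-y},
\qquad |\sigma_j^{(r)}|\asymp q^{\phi_S(j)+(r-1)j}.
\end{equation}
These masses are negative for $j=n_i$ and positive for $j=n_i+1$. Moreover
\[
\phi_S(n_i)=\sum_{l<i}\big(2(n_i-n_l)-1\big)\ge2\sum_{l<i}(n_i-n_l)-n_i .
\]
By (N) and the choice of $r$, it follows that $|\sigma^{(r)}_{n_i}|=O(\mu(\{x_{n_i}\}))$.

Now take $d$ such values of $r$. For small $u_r\ge0$, the measure $\mu+\sum_ru_r\sigma^{(r)}$ is at least $\mu/2$, and on $H$ it is at most $2\mu$. So it is admissible. In a nontrivial linear combination of the $\sigma^{(r)}$, the term with the least $r$ dominates at $x_j$ for large $j\in S$, by \eqref{sig}. Since $\phi_S(j)\le j(j+1)/2$, \eqref{thinlat} shows that the combination is not thin. By Theorem \ref{thm:class}(c), different parameters give different solutions.

(b) Suppose that an admissible $\mu'$ generates a different solution. We show that (N) holds. The measure $\sigma=\mu'-\mu$ is not thin, although $\sigma|_H$ is. By \eqref{thinlat} there is an $N$ for which $\sigma_{j-N}$ is not $O(q^{j(j-1)/2})$. The sequence $\nu_j$ of \eqref{nu} has the same property, so we can choose $m$ with
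\[
|\nu_m|>\frac{K}{1-q}\,|\nu_0|\,q^{m(m-1)/2}.
\]
Take $S$ and $c$ from Lemma \ref{lem:ext}. If $S=\N$, the first inequality in \eqref{ext} gives $c\le|\nu_0|/(1-q)$, and the second then contradicts the choice of $m$. So $S$ omits some $i_0\ge0$, and
\[
\phi_S(j)\le j(j+1)/2-(j-i_0)\qquad(j>i_0).
\]
The error term in \eqref{nu} is therefore $o(q^{\phi_S(j)})$. Thus for large $j\in S$, the mass $\sigma_{j-N}$ has the sign of $\nu_j$, and $|\sigma_{j-N}|\ge c'q^{\phi_S(j)}$ with $c'=(1-q)c/2$.

Let $N<j_1<j_2<\cdots$ list the large elements of $S$ at which $\nu_j<0$, and put $n_i=j_i-N$. Exactly one element of $S$ lies between $j_i$ and $j_{i+1}$, and at most $j_1$ elements precede $j_1$. Hence $n_{i+1}\ge n_i+2$ and
\[
\phi_S(j_i)\le2\sum_{l<i}(n_i-n_l)+j_1(n_i+N).
\]
Since $\mu'\ge0$, we have $\mu(\{x_{n_i}\})\ge-\sigma_{n_i}\ge c'q^{\phi_S(j_i)}$. This is (N) for a small $\varepsilon$.

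The last assertions of the theorem follow from (a), (b) and Theorem \ref{thm:class}.
\end{proof}

\begin{remark}\label{rem:OT}
Let $\mu$ be a probability measure on $\{q^j:j\in\Z\}$ with finite moments and infinitely many atoms in $(0,1)$. Then $\mu$ is the only positive measure on this lattice with its moments if and only if (N) fails for $x_j=q^{-j}$. Indeed, the measures built in part (a) stay on the lattice. Conversely, if $\mu'$ is a second such measure, then $\mu$ and $(\mu+\mu')/2$ generate different bounded solutions by Theorem \ref{thm:class}.
\end{remark}

\subsection{On the sharpness of the hypotheses}

The Stieltjes--Wigert moments $m_k=q^{-k(k+1)/2}$ have the recurrence coefficients \cite[\S14.27]{KLS}
\begin{equation}\label{SW}
a_n=q^{-2n+1/2}\sqrt{1-q^n},\qquad b_n=q^{-2n-1}(1+q-q^{n+1}).
\end{equation}

\begin{theorem}\label{thm:sharp}
For the initial datum \eqref{SW}, there are infinitely many bounded solutions up to any time $\kappa>0$, and there is no solution up to any time $\kappa<0$. So the uniqueness and the existence given by Theorem \ref{thm:main} both fail if $o(q^{-2n})$ is weakened to $O(q^{-2n})$.
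\end{theorem}

\begin{proof}
We do not rescale $\kappa$ here. For $\kappa>0$ define $\vartheta$ by $q^\vartheta=q\kappa$, and take the discrete measure of Chihara's type \cite{C}
\[
\mu=Z^{-1}\sum_{s\in\vartheta+\Z}q^{s(s-1)/2}\,\delta_{q^{-s}},\qquad Z=\sum_{s\in\vartheta+\Z}q^{s(s-1)/2}.
\]
Its moments are $m_k$, because $s(s-1)-2ks=(s-k)(s-k-1)-k(k+1)$. Since $x_j=q^{-\vartheta-j}$, it is admissible and $\mu|_H$ has bounded support. For a small $\varepsilon$ we have $\mu(\{x_j\})\ge\varepsilon^jq^{j^2/2-j}$ for all $j\ge1$. With $n_i=2i$ we have $2\sum_{l<i}(n_i-n_l)=n_i^2/2-n_i$. So (N) holds, and Theorem \ref{thm:crit}(a) applies.

For $\kappa<0$ we have $q\kappa J^0\le0$, while $q^km_{2k}^{1/(2k)}=q^{-1/2}$. By Theorem \ref{thm:main}(c) there is no solution.
\end{proof}

The next example shows that self-adjointness cannot be dropped from Theorem \ref{thm:class}(b). It also shows that Theorem \ref{thm:main} covers solutions that no admissible measure generates.

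\begin{example}\label{ex}
Let $q\kappa=1$ and $1<y<1/q$. Let $J^0=J[\mu]$, where
\[
\mu=\sum_{j\ge0}q^{5j^2/4}\delta_{-q^{-j}}+\eta\,\delta_y,\qquad\eta>0 .
\]
This measure is thin, and $E_j\mu\ge0$ for $j\ge1$. By \eqref{lagr} and the Cauchy--Schwarz inequality, $p(y)^2\le c\sum_jq^{j^2}p(-q^{-j})^2$ with $c$ independent of $p$. Since $q^{5j^2/4}E_0(-q^{-j})\ge q^{j^2}$, the signed measure $E_0\mu$ defines a positive definite functional for small $\eta$. So a solution exists.

On the other hand, $P_n(x)=(-x;q)_n$ vanishes at $-q^{-j}$ for $j<n$, and $|P_n(-q^{-j})|\le q^{-j(j+1)/2}$. Hence $\int(x-y)^2P_n^2\,d\mu\to0$, and $\int xP_n^2\,d\mu$ has a positive limit. By the first fact and Fatou's lemma, every representing measure is concentrated on the support of $\mu$. By the second, it has an atom at $y$. So no representing measure is admissible.
\end{example}

\subsection{On the quadratic relation and the $q$-Volterra equations}

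Let $W$ be a Jacobi matrix with zero diagonal and off-diagonal entries $A_n$, and put $A_0=A_{-1}=0$. The equations found in \cite{CL} for the $q$-Hermite weight are
\begin{equation}\label{qvolt}
\Dq A_n=\frac{\Xi_{n-1}-\Xi_n}{g_n}A_n,\qquad
g_n^2+\frac{(qt)^4A_n^2A_{n-1}^2}{g_n^2}=1-(qt)^2\big(\bar A_{n+1}^2+\bar A_n^2\big),
\end{equation}
with $g_n=1-(1-q)t\,\Xi_n>0$. We call them the \emph{$q$-Volterra equations} and define solutions as before. They are invariant under $t\mapsto-t$, $\Xi_n\mapsto-\Xi_n$, so we take $\kappa>0$. In this case no condition on the solution is needed.

\begin{theorem}\label{thm:volt}
Let $W^0$ be any Jacobi matrix with zero diagonal, and let $x_j=q^{-j-1}/\kappa$.
\begin{enumerate}
\item[(a)] The solutions of \eqref{qvolt} up to time $\kappa$ correspond bijectively to the symmetric representing measures $\mu$ of $W^0$ that are concentrated on $(-x_0,x_0)\cup\{\pm x_0,\pm x_1,\dots\}$ and have infinite support in $(-x_0,x_0)$. The correspondence is
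\[
W(t)=J\big[(q^2t^2x^2;q^2)_\infty\,\mu\big].
\]
\item[(b)] A solution is unique if and only if its measure fails \textup{(N)} with the exponent $2\sum_{l<i}(n_i-n_l)$ doubled. Otherwise there are families of solutions with arbitrarily many parameters.
\item[(c)] If the entries of $W^0$ are $o(q^{-n})$, there is at most one solution. For the datum $A_n^2=q^{1-2n}(1-q^n)$ there are infinitely many, for every $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s=qt>0$. We claim that $(W,\bar W)$ satisfies \eqref{qvolt} if and only if $\bar W$ is represented by a symmetric measure $\bar\rho$ on $[-1/s,1/s]$ and $W=J[\rho]$, where $\rho=(1-s^2x^2)\bar\rho$.

Assume the latter, and let $P_n,\bar P_n$ be orthonormal for $\rho,\bar\rho$. Orthogonality and parity give $\bar P_n=g_nP_n+f_nP_{n-2}$ with $g_n>0$ and $f_0=f_1=0$. Comparing leading coefficients gives $\bar A_ng_n=A_ng_{n-1}$, which is the first equation in \eqref{qvolt}. Integrating $\bar P_n\bar P_{n-2}$ and $\bar P_n^2$ against $\rho$ gives
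\begin{equation}\label{fg}
f_ng_{n-2}=-s^2\bar A_n\bar A_{n-1},\qquad g_n^2+f_n^2=1-s^2\big(\bar A_{n+1}^2+\bar A_n^2\big).
\end{equation}
Thus $f_n=-s^2A_nA_{n-1}/g_n$, and the second equation in \eqref{qvolt} follows.

Conversely, assume \eqref{qvolt} and put $f_n=-s^2A_nA_{n-1}/g_n$. Then \eqref{fg} holds. It says that $I-s^2\bar W^2=GG^T$, where the only nonzero entries of $G$ are $G_{nn}=g_n$ and $G_{n,n-2}=f_n$. Hence $\|\bar W\|\le1/s$, so the spectral measure $\bar\rho$ is symmetric and concentrated on $[-1/s,1/s]$. The relations \eqref{fg} determine the $g_n$ recursively from $\bar W$, and these determine $A_n=\bar A_ng_n/g_{n-1}$. So $W$ is the matrix $J[\rho]$ of the previous paragraph. The claim is proved.

The map $x\mapsto x^2$ identifies symmetric measures on $\R$ with measures on $[0,\infty)$. On Jacobi matrices it is the quadratic relation
\[
a_n=A_{2n}A_{2n-1},\qquad b_n=A_{2n}^2+A_{2n+1}^2 .
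\]
By the claim, Lemma \ref{lem:step}, (F1) and (F3), it identifies the solutions of \eqref{qvolt} up to time $\kappa$ with the bounded solutions of the $q^2$-Toda equations up to time $\kappa^2$ that consist of nonnegative matrices. By Theorem \ref{thm:class}, these correspond bijectively to the admissible measures on $[0,\infty)$. This proves (a). The measures of Theorem \ref{thm:crit}(a) stay on $[0,\infty)$, so that theorem with base $q^2$ gives (b).

If $A_n=o(q^{-n})$, then $a_n+b_n=o(q^{-4n})$, and Theorem \ref{thm:main} with base $q^2$ gives uniqueness. The datum in (c) belongs to the discrete $q$-Hermite II polynomials. For every $c>0$ these are orthogonal for the masses $|x|/(-x^2;q^2)_\infty$ at $x=\pm cq^k$, $k\in\Z$ \cite[\S14.29]{KLS}. Take $c=x_0$. For a small $\varepsilon$, the normalized mass at $x_j$ is at least $\varepsilon^jq^{j^2-2j}$ for $j\ge1$. With $n_i=2i$ we have $4\sum_{l<i}(n_i-n_l)=n_i^2-2n_i$, so (b) gives infinitely many solutions.
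\end{proof}

\section{Summary and Conclusion}

The equations of \cite{CL} were derived from two particular weights. We have shown that they hold for every admissible measure. Conversely, every essentially self-adjoint $q$-Toda solution, and every $q$-Volterra solution, is a $q$-exponential deformation of a measure. Below the growth rates $q^{-2n}$ and $q^{-n}$, respectively, the initial matrix determines the solution. At these rates it need not, because mass can be rearranged on the zeros of the $q$-exponential without changing any moment. Condition (N) says exactly when such a rearrangement changes the solution.

We have not classified the $q$-Toda solutions that both start outside $\cQ$ and fail to be essentially self-adjoint. Example \ref{ex} suggests that their description will need signed measures.

\appendix
\section{Some Basic Estimates from $q$-Analysis}

We write $(z;q)_n=\prod_{i=0}^{n-1}(1-q^iz)$ for $0\le n\le\infty$. Euler's formula is
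\[
(-z;q)_\infty=\sum_{l\ge0}\frac{q^{l(l-1)/2}}{(q;q)_l}\,z^l .
\]
By the root test, a finite signed measure $\sigma$ is thin if and only if it has finite absolute moments and $(\int|x|^kd|\sigma|)^{1/k}=o(q^{-k/2})$. By H\"older's inequality it suffices to check even $k$.

The quotient $(-q^{-N}|x|;q)_\infty/(-|x|;q)_\infty$ is a polynomial of degree $N$ in $|x|$ with positive coefficients. So $\sigma$ is thin if and only if $\int|x|^k(-|x|;q)_\infty\,d|\sigma|<\infty$ for all $k$. In that case the power series of $x^k(zx;q)_\infty$ can be integrated termwise for all $z$ and $k$. Since $(-q^{-j};q)_\infty=q^{-j(j+1)/2}(-q;q)_j(-1;q)_\infty$,
\begin{equation}\label{thinlat}
\sum_{j\ge0}\sigma_j\delta_{q^{-j}}\ \text{is thin}\iff \sigma_j=O(q^{j^2/2+Nj})\ \text{for every }N .
\end{equation}

For $j\in S\subset\N$ we have $|\Pi_S'(q^{-j})|=q^{j-\phi_S(j)}\prod_{i\in S\setminus\{j\}}(1-q^{|i-j|})$. Therefore
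\begin{equation}\label{deriv}
q^{\phi_S(j)-j}\le\frac1{|\Pi_S'(q^{-j})|}\le Kq^{\phi_S(j)-j}.
\end{equation}
The signs of $\Pi_S'(q^{-j})$ alternate along $S$, starting with a minus sign.

Finally, let
\[
\ell_j(x)=\prod_{i\ge0,\ i\ne j}\frac{1-q^ix}{1-q^{i-j}},\qquad j\ge0 .
\]
For all $i,j,k\ge0$ and real $x$,
\begin{equation}\label{lagr}
\ell_j(q^{-i})=\delta_{ij},\qquad |\ell_j(x)|\le Kq^{j(j+1)/2}(-|x|;q)_\infty,\qquad x^k=\sum_{j\ge0}q^{-jk}\ell_j(x).
\end{equation}
The bound holds because the denominator of $\ell_j$ has modulus $q^{-j(j+1)/2}(q;q)_j(q;q)_\infty$. The same bound holds for the products restricted to $i\le n$, where $n\ge j$. The expansion of $x^k$ then follows from Lagrange interpolation at $1,q^{-1},\dots,q^{-n}$ and dominated convergence as $n\to\infty$.

\end{document}
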